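\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Radius of convergence for the Calogero-Moser-Sutherland system]
{The radius of convergence of the perturbation of the quantum Calogero-Moser-Sutherland system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Jacobi polynomial $J_\lambda$ deforms to a formal joint eigenfunction of the elliptic Calogero-Moser system, a power series in the nome $p$. Komori and Takemura proved its holomorphy for type $A$, coupling larger than $1$, and sufficiently small $|p|$ and $|\im x|$.

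For every reduced irreducible root system and all couplings $k_\alpha\ge0$, we prove convergence for $|p|<\exp(-C/\ell(\lambda))$, where $\ell(\lambda)=1+\min_j(\lambda,\alpha_j^\vee)$, and for all $x$ in the tube bounded by the first non-real poles of the potential. Thus the disc of convergence tends to the unit disc as $\lambda$ leaves the walls. For non-integer couplings, the rate $1/\ell(\lambda)$ and the tube are both optimal in every root system.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced irreducible root system. The elliptic Calogero-Moser model attached to $R$ (\cite{OP}) is defined by the operator
\begin{equation}\label{intro}
-\sum_j\frac{\partial^2}{\partial x_j^2}+\sum_{\alpha\in R_+}k_\alpha(k_\alpha-1)|\alpha|^2\wp((\alpha,x)),
\end{equation}
where $\wp$ has periods $2\pi$ and $2\pi\tau$. It belongs to a commuting family which is holomorphic in $p=e^{2\pi i\tau}$ for $|p|<1$. At $p=0$ the family is diagonalized by the Jacobi polynomials $J_\lambda$, and perturbation theory produces joint eigenvalues and eigenfunctions as power series in $p$. We ask how much of the unit disc these series reach.

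Komori and Takemura \cite[Theorem 4.9]{KT} proved that, for type $A$ and $k>1$, the series converge to holomorphic functions when $|p|$ and $|\im x|$ are small enough, depending on $\lambda$. For general $R$ they obtained convergence in $L^2$ for the single operator \eqref{intro}, uniformly in $\lambda$ when the couplings are rational. Langmann \cite{La} found explicit series in type $A$ and proved in special cases that their radius is positive. The corresponding theorem for the Ruijsenaars operators, due to Langmann, Noumi and Shiraishi \cite{LNS}, also gives an unspecified positive radius. For a Lam\'e operator, Takemura \cite{Ta} located branch points inside the unit disc numerically. By contrast, the related instanton sums converge in the whole disc for generic parameters, before the stationary limit is taken (Le Floch \cite{LF}). The growth of the radii for the Mathieu equation was studied by Volkmer \cite{Vo}. We know of no earlier proof, even in rank one, that the radii for \eqref{intro} approach $1$.

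Our first topic is the domain of convergence. Put
\[
\ell(\lambda)=1+\min_j(\lambda,\alpha_j^\vee),
\]
where the $\alpha_j$ are the simple roots. Theorem \ref{main} states that for all $R$ and $k_\alpha\ge0$ there is a constant $C$ such that, for every $\lambda$, the joint eigenvalues and the joint eigenfunction converge when
\begin{equation}\label{domain}
|p|<e^{-C/\ell(\lambda)},\qquad |\im(\alpha,x)|<\log(1/|p|)\quad(\alpha\in R).
\end{equation}

The second topic is optimality. Suppose that $k_\alpha\notin\Z$ for a simple root $\alpha$. Theorem \ref{sharp} shows that, for each large $m$ and almost all $\lambda$ with $(\lambda,\alpha^\vee)=m$, the energy has radius at most $e^{-c/\ell(\lambda)}$. In rank one, the radius $r_m$ of the $m$-th level therefore satisfies $c/m\le1-r_m\le C/m$ for all large $m$. We do not determine the best constants, nor the true rate for integer couplings. In higher rank we do not prove the upper bound for every individual weight.

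The Kato-Rellich method compares the size of the perturbation with the gaps of one operator, and in higher rank these gaps do not grow. We use instead Cherednik's double affine Knizhnik-Zamolodchikov connection \cite{Ch} (see also \cite{CEE,TY}). As in the quantization condition of Nekrasov and Shatashvili \cite{NS}, we characterize the eigenvalues by prescribing a Floquet exponent. The main work is to estimate the monodromy uniformly as $p$ approaches the unit circle from any direction. This is done by a modular transformation to the shortest period. Resonances are avoided by the maximum principle in the coupling constant.

\section{Jacobi polynomials and commuting operators}

\subsection{Jacobi polynomials}
Let $R$ span the Euclidean space $V$ of dimension $n$, and extend $(\,,)$ bilinearly to $V_\C$. We use the standard notation $W,P,P_+,Q,Q_+,Q^\vee$. Let $\theta$ be the highest root and $h$ the Coxeter number. For a $W$-invariant coupling $k$ put $\rho(k)=\frac12\sum_{\alpha>0}k_\alpha\alpha$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. We write
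\[
e^\mu=e^{i(\mu,x)},\quad D_\xi=-i\partial_\xi,\quad T=V/2\pi Q^\vee,\quad \cL=2\pi(\Z+\tau\Z),\quad \epsilon=\log(1/|p|).
\]
The hyperplanes $(\alpha,x)\in\cL$ are called singular.

It is convenient to replace $\wp$ by
\[
v(u)=\frac1{4\sin^2(u/2)}-2\sum_{j\ge1}\frac{jp^j}{1-p^j}\cos ju .
\]
The difference $\wp-v$ depends only on $p$ and is holomorphic for $|p|<1$, so it does not affect our statements. Let $\cH$ be the operator \eqref{intro} with $v$ in place of $\wp$, and set
\[
\Delta=e^{\rho(k)}\prod_{\alpha>0}(1-e^{-\alpha})^{k_\alpha},\qquad H(p)=\Delta^{-1}\cH\Delta .
\]
For $k\ge0$, the Jacobi polynomials $J_\lambda\in\C[P]^W$ $(\lambda\in P_+)$ form an orthogonal basis of $L^2(T,|\Delta|^2dx)^W$, and $H(0)J_\lambda=|\lambda+\rho(k)|^2J_\lambda$ (see \cite[\S2]{KT}). Hence the closure of $H(0)$ is self-adjoint with compact resolvent. The series for $v$ gives
\begin{equation}\label{bounded}
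\|H(p)-H(0)\|\le C\epsilon^{-2}.
\end{equation}

\subsection{Cherednik's connection}
The rest of this section is a version of the construction in \cite{Ch}. We include proofs in our normalization. The coupling may be complex here.

To an affine root $a=[\alpha,m]\in R\times\Z$ we attach
\[
a(x)=(\alpha,x)-2\pi m\tau,\qquad X_a=e^{-ia(x)}=p^me^{-\alpha},\qquad s_ax=x-a(x)\alpha^\vee .
\]
It is positive if $m>0$, or if $m=0$ and $\alpha>0$. The simple affine roots are $a_j=[\alpha_j,0]$ $(1\le j\le n)$ and $a_0=[\alpha_0,1]$, where $\alpha_0=-\theta$. The $s_a$ generate the affine Weyl group $\hat W$, whose translations are $t_\gamma x=x+2\pi\tau\gamma$ $(\gamma\in Q^\vee)$.

Let $M$ be the ring of polynomials in $\Lambda\in V_\C$, let $I=M^W$, and put $y_\xi(\Lambda)=(\Lambda,\xi)$. Recall that $M$ is a free $I$-module of rank $|W|$. The operators
\begin{equation}\label{Sj}
(S_jf)(\Lambda)=f(s_{\alpha_j}\Lambda)+k_{\alpha_j}\frac{f(\Lambda)-f(s_{\alpha_j}\Lambda)}{(\Lambda,\alpha_j^\vee)}\qquad(0\le j\le n)
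\end{equation}
define an $I$-linear representation $w\mapsto S_w$ of $\hat W$ on $M$ (\cite[Proposition 1.3]{Ch}). They satisfy $S_j1=1$ and
\begin{equation}\label{hecke}
S_jy_\xi S_j=y_{s_{\alpha_j}\xi}+k_{\alpha_j}(\alpha_j,\xi)S_j .
\end{equation}
Since $S_{t_\gamma}-1$ lowers the degree, we have $S_{t_\gamma}=e^{z_\gamma}$ with commuting nilpotent operators $z_\gamma$. We extend $z_\gamma$ linearly to $\gamma\in V_\C$ and put $Z_\alpha=z_{\alpha^\vee}$. The image of $s_a$ is then $S_a=e^{mZ_\alpha}S_\alpha$. Define
\begin{equation}\label{conn}
\begin{split}
\cA_\xi(x)&=y_\xi+\sum_{a=[\alpha,m]>0}k_\alpha(\alpha,\xi)\frac{X_a}{1-X_a}S_a\\
&=y_\xi+\sum_{\alpha>0}k_\alpha(\alpha,\xi)\,\Phi((\alpha,x),Z_\alpha)S_\alpha ,
\end{split}
\end{equation}
where $\Phi(u,Z)=\sum_jf_j(u)Z^j$ is the function \eqref{Phi} of the Appendix.

\begin{lemma}\label{flat}
For $w\in\hat W$, acting on $\xi$ by its linear part, we have $S_w\cA_\xi(x)S_w^{-1}=\cA_{w\xi}(wx)$. Moreover $[\cA_\xi(x),\cA_{\xi'}(x)]=0$ and $D_\xi\cA_{\xi'}=D_{\xi'}\cA_\xi$.
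\end{lemma}
\begin{proof}
The reflection $s_{a_j}$ permutes the positive affine roots other than $a_j$. So the first claim follows from \eqref{hecke} and $\frac X{1-X}+\frac{X^{-1}}{1-X^{-1}}=-1$. The last claim is clear from \eqref{conn}.

Let $K(x)$ be the commutator. By continuity we may assume $p\ne0$. To study $K$ at a generic point of $X_a=1$, we may take $\xi\perp\alpha$, because $K$ is alternating in $\xi,\xi'$. Then $\cA_\xi$ is regular there, and the residue of $K$ is a multiple of $[\cA_\xi(x),S_a]$. This vanishes by the first claim, since $s_ax\in x+2\pi Q^\vee$. Hence $K=\sum_{\mu\in P}K_\mu e^\mu$ is entire.

Equivariance gives $p^{(\mu,\gamma)}K_\mu=e^{z_\gamma}K_\mu e^{-z_\gamma}$. This conjugation is unipotent, so $K_\mu=0$ for $\mu\ne0$. Finally we compute $K_0$ on a translate of $T$ on which $|X_a|<1$ for all $a>0$. There the $\alpha$-th summand in \eqref{conn} has only the frequencies $j\alpha$ with $j\neq0$. So commutators of different summands have mean zero, and the terms containing the same $\alpha$ twice cancel. Thus $K_0=0$.
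\end{proof}

\subsection{Commuting operators}
By Lemma \ref{flat}, scalar differential operators act on $M$-valued functions if $D_\xi$ acts as $D_\xi+\cA_\xi$. The part of $D_\xi+\cA_\xi$ which raises the degree in $M$ is $y_\xi$. Hence each $f\in M$ equals $L_f\cdot1$ for a unique differential operator $L_f$. We put $\tilde L_f=\Delta^{-1}L_f\Delta$. Uniqueness and Lemma \ref{flat} give, for $q\in I$ and $w\in\hat W$,
\begin{gather}
L_fL_q=L_{fq},\qquad wL_fw^{-1}=L_{S_wf},\label{mult}\\
L_{y_\xi f}=D_\xi L_f-\sum_{a>0}k_\alpha(\alpha,\xi)\frac{X_a}{1-X_a}L_{S_af}.\label{rec}
\end{gather}
In particular the $L_q$ $(q\in I)$ commute.

For a character $\chi$ of $I$ let $M_\chi=M/(\ker\chi)M$. If $L_q\psi=\chi(q)\psi$ for all $q\in I$, then $U(f)=L_f\psi$ defines a solution, with values in $M_\chi^*$, of
\begin{equation}\label{KZ}
D_\xi U=U\cA_\xi .
\end{equation}
Suppose that $\chi$ is evaluation at a regular point $\Lambda$. We then identify $M_\chi$ with $\C^W$ by $f\mapsto(f(w\Lambda))_w$. The operator $y_\xi$ becomes $\diag((w\Lambda,\xi))$, and the reflection $s_\alpha$ becomes the permutation matrix with entries $1$ at $(w,s_\alpha w)$.

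\begin{prop}\label{ops}
{\rm(i)} $\cH=L_{q_2}+c_2(p)$, where $q_2(\Lambda)=(\Lambda,\Lambda)$ and $c_2$ is holomorphic for $|p|<1$. Summing over an orthonormal basis, we have
\begin{equation}\label{energy}
q_2+c_2(p)=\sum_\xi\cA_\xi(x)^2\,1+\sum_{\alpha>0}k_\alpha^2|\alpha|^2v((\alpha,x)).
\end{equation}
{\rm(ii)} For $\mu\in P_+$, let $\mathcal P_\mu\subset\C[P]^W$ consist of the elements with exponents in $\mu-Q_+$. Every $\tilde L_f$ maps $\C[P]^W$ to $\C[P][[p]]$. For $q\in I$, the coefficient of $p^j$ in $\tilde L_q$ maps $\mathcal P_\mu$ to $\mathcal P_{\mu+j\theta}$ and is polynomial in $k$. The coefficient of $p^0$ is triangular, with diagonal entries $q(\mu+\rho(k))$.
\end{prop}
\begin{proof}
(i) Put $b=\sum_{\alpha>0}k_\alpha f_0((\alpha,x))\alpha$, so that $\cA_\xi1=y_\xi+(b,\xi)$. Since $S_a(y_\alpha)+y_\alpha$ is a constant, we get $\sum\cA_\xi^21=q_2+(b,b)+b_0$, where $b_0$ is a scalar function with at most simple poles. As $v=-if_0'$, we also have
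\[
\Bigl(\sum D_\xi^2\Bigr)\cdot1=\sum\cA_\xi^21+\sum_{\alpha>0}k_\alpha|\alpha|^2v((\alpha,x)).
\]
The residues of $f_0$ are $-i$. Therefore $\cH-L_{q_2}$ is a function with at most simple poles on the singular hyperplanes. It is invariant under $\hat W$ and $2\pi Q^\vee$, and so under the reflection in each of these hyperplanes. Thus it has no poles and is constant in $x$. The last display now gives \eqref{energy}.

(ii) For $W$-invariant $\phi$, formulas \eqref{mult} and \eqref{rec} yield
\begin{align*}
\tilde L_{y_\xi f}\phi={}&\Bigl(D_\xi+(\rho(k),\xi)+\sum_{\alpha>0}k_\alpha(\alpha,\xi)\frac{e^{-\alpha}}{1-e^{-\alpha}}(1-s_\alpha)\Bigr)\tilde L_f\phi\\
&-\sum_{a=[\alpha,m],\ m\ge1}k_\alpha(\alpha,\xi)\frac{X_a}{1-X_a}\tilde L_{S_af}\phi ,
\end{align*}
where $s_\alpha$ acts on $x$. The first assertion follows by induction on $\deg f$. By \eqref{rec}, $\tilde L_f$ is a power series in $X_{a_0}=pe^\theta$ and the $e^{-\alpha_j}$, with constant term $f(D+\rho(k))$ and coefficients polynomial in $k$. This gives the other assertions.
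\end{proof}

\begin{rmk}
Let $L$ be a $W$-invariant differential operator commuting with $\cH$, whose coefficients are $2\pi Q^\vee$-periodic and holomorphic off the singular hyperplanes. A classical argument shows that $L$ is one of the $L_q$. Indeed, its principal symbol is killed by $(\xi,\nabla_x)$. By Fourier expansion it is independent of $x$, so one can subtract an $L_q$ and use induction on the order. Thus, in type $A$, the operators of \cite{KT} are combinations of the $L_q$ with coefficients holomorphic for $|p|<1$.
\end{rmk}

\section{Perturbation and the radius of convergence}

\subsection{The formal series}
Fix a coupling $k^0\ge0$ and let $k_\alpha=k^0_\alpha+\zeta$, with $\zeta\in\C$. The following is the algorithm of \cite[\S4.3]{KT}, with the dependence on $\zeta$ recorded.

\begin{lemma}\label{formal}
There is $\zeta_0>0$ with the following property. For $|\zeta|\le\zeta_0$ and $\lambda\in P_+$ there is a series $\phi_\lambda=\sum_j\phi_{\lambda,j}p^j$, with $\phi_{\lambda,j}\in\mathcal P_{\lambda+j\theta}$ and $\phi_{\lambda,0}\neq0$, such that
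\[
\tilde L_q\phi_\lambda=E_{\lambda,q}(p)\phi_\lambda,\qquad E_{\lambda,q}(0)=q(\lambda+\rho(k))\qquad(q\in I).
\]
It is unique up to a scalar series. The coefficients of $E_{\lambda,q}$ are holomorphic in $\zeta$.
\end{lemma}
\begin{proof}
Suppose that $\lambda+\rho(k)=w(\mu+\rho(k))$ with $\mu\in P_+$. Then
\[
\lambda+\rho(k^0)-w(\mu+\rho(k^0))=\zeta(w\rho-\rho).
\]
The left side lies in a fixed finite union of cosets of $P$. So it vanishes if $\zeta_0$ is small, and dominance gives $\mu=\lambda$.

Fix $j$ and $\zeta$. Choose $q_0\in I$ which separates $\lambda+\rho(k)$ from the finitely many $\mu+\rho(k)$ with $\mu\neq\lambda$ and $\mu\in P_+\cap(\lambda+j\theta-Q_+)$. By Proposition \ref{ops}(ii), the usual recursion for the simple eigenvalue of $\tilde L_{q_0}$ can be solved modulo $p^{j+1}$. The solution is unique up to a scalar and is locally holomorphic in $\zeta$. By commutativity it is an eigenfunction of every $\tilde L_q$ modulo $p^{j+1}$.
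\end{proof}

At $\zeta=0$ the term $\phi_{\lambda,0}$ is a multiple of $J_\lambda$. The formal eigenvalue of $\cH$ is $E_\lambda=E_{\lambda,q_2}+c_2$. In the rest of this section $k=k^0\ge0$, and constants depend only on $R$ and $k$.

\subsection{Convergence and holomorphy}
The next proposition is proved in section \ref{proofsec}.

\begin{prop}\label{key}
There are $r_0\in(0,1)$ and $C_0,C\ge1$ such that the following hold for all $\lambda\in P_+$ and $q\in I$.

{\rm(i)} The series $E_{\lambda,q}$ converges for $|p|<r_0$.

{\rm(ii)} If $\ell(\lambda)\ge C_0$, it converges for $|p|<e^{-C_0/\ell(\lambda)}$. In this disc $|E_\lambda(p)-E_\lambda(0)|\le C|\lambda|$.
\end{prop}

\begin{thm}\label{main}
Let $R$ be a reduced irreducible root system and let $k_\alpha\ge0$. There is a constant $C=C(R,k)$ such that, for every $\lambda\in P_+$, all the joint eigenvalues $E_{\lambda,q}(p)$ converge for
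\[
|p|<e^{-C/\ell(\lambda)} .
\]
The formal joint eigenfunction can be normalized by $\phi_\lambda(0;p)=1$. It then converges locally uniformly on the domain \eqref{domain}, and its sum is a joint eigenfunction holomorphic in $(x,p)$.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{key}, with $C=C_0\max(1,\log(1/r_0))$. So $\chi_p(q)=E_{\lambda,q}(p)$ is a holomorphic family of characters on the disc. We trivialize $M_{\chi_p}$ by a basis of $M$ over $I$.

The series $\tilde U(x)(f)=(\tilde L_f\phi_\lambda)(x)$ has coefficients entire in $x$, and it satisfies $D_\xi\tilde U=\tilde U(\cA_\xi-D_\xi\log\Delta)$. By \eqref{mult}, $\tilde U(0)$ is invariant under $S_w$ for $w\in W$. By \eqref{Sj}, the average $\mathsf e=|W|^{-1}\sum_{w\in W}S_w$ maps $M$ onto $I$. Hence
\[
\tilde U(0)=\phi_\lambda(0;p)\,\chi_p\circ\mathsf e .
\]
Along a ray, the equation takes the form
\begin{equation}\label{euler}
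t\frac d{dt}\tilde U(tx)=\tilde U(tx)\bigl(-\Omega+tB(t,x,p)\bigr),\qquad\Omega=\sum_{\alpha>0}k_\alpha(1-S_\alpha),
\end{equation}
where $B$ is holomorphic as long as no $t(\alpha,x)$ lies in $\cL\setminus\{0\}$. The eigenvalues of $\Omega$ are nonnegative, since representations of $W$ are unitarizable. By the Frobenius method, each invariant initial vector determines a unique solution holomorphic at $t=0$, and this solution is holomorphic in the parameters. The uniqueness also holds over $\C[[p]]$. In particular $\phi_{\lambda,0}(0)\ne0$, and we may normalize $\phi_\lambda$ as stated.

Let $r<e^{-C/\ell(\lambda)}$, and let $b\in V$ be strictly dominant with $(\theta,b)<\log(1/r)$. For $x\in V-ib$ and $|p|\le r$, equation \eqref{euler} has no singularity on $0<t\le1$. So its solution with initial vector $\chi_p\circ\mathsf e$ is holomorphic in $(x,p)$ at $t=1$, and its Taylor series in $p$ is $\tilde U(x)$. Cauchy's inequality and periodicity give
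\[
\sup_{V-ib}|\phi_{\lambda,j}|=O(r^{-j})\qquad(j\to\infty).
\]
The left side is $W$-invariant and logarithmically convex in $b$. Hence the estimate holds locally uniformly on $\{b:|(\alpha,b)|<\log(1/r)\text{ for all }\alpha\}$. This proves the theorem.
\end{proof}

\subsection{Optimality}
Let $r_\lambda\le1$ be the radius of the largest disc about $0$, inside the unit disc, on which the energy $E_\lambda(p)=\sum_jE_\lambda^{(j)}p^j$ converges.

\begin{lemma}\label{apriori}
We have $|\im E_\lambda(p)|\le C\epsilon^{-2}$ for $|p|<r_\lambda$. Consequently
\begin{equation}\label{coef}
|E_\lambda^{(j)}|\le2C(\log r)^{-2}r^{-j}\qquad(0<r<r_\lambda,\ j\ge1).
\end{equation}
\end{lemma}
\begin{proof}
The family $(H(p)-E_\lambda(p))(H(0)+i)^{-1}$ is holomorphic and differs from the identity by compact operators. For small $p$ it is not invertible, by Theorem \ref{main}. By the analytic Fredholm theorem it is nowhere invertible. So $E_\lambda(p)$ lies in the spectrum of $H(p)$, and \eqref{bounded} applies. For $j\ge1$, the $j$-th Fourier coefficient of $\im E_\lambda$ on $|p|=r$ is $E_\lambda^{(j)}r^j/2i$, which gives \eqref{coef}.
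\end{proof}

For $R=A_1$ and $|\alpha|=1$ we write $E_m$ and $r_m$, where $m=(\lambda,\alpha^\vee)$. The eigenvalue equation is the Lam\'e equation
\begin{equation}\label{lame}
-\psi''+k(k-1)v(u)\psi=E_m(p)\psi,\qquad E_m(0)=(m+k)^2/4 .
\end{equation}
The next proof uses trace polynomials of simple curves on a punctured torus, a tool familiar from Kleinian groups (see \cite{KS}).

\begin{prop}\label{rankone}
Let $R=A_1$ and $k\notin\Z$. Then $\liminf_{m\to\infty}m\log(1/r_m)>0$.
\end{prop}
\begin{proof}
Put $N=m+k$. Equation \eqref{lame} defines a representation in $SL_2(\C)$ of the fundamental group of $(\C\setminus\cL)/\cL$. Let $A,B$ be the images of standard generators along $2\pi$ and $2\pi\tau$. All traces are holomorphic in $\tau$ on the half plane $|p|<r_m$.

For small $p$ the solution $\Delta\phi_\lambda$ has the multiplier $\mu=e^{\pi iN}$. So $\tr A=\mu+\mu^{-1}$ on the whole half plane. The exponents at the puncture are $k$ and $1-k$. Hence the commutator of $A$ and $B$ has trace $2\cos2\pi k=(\tr A)^2-2$. Put $y=\tr B$ and $z=\tr AB$. By Fricke's identity this trace is also $(\tr A)^2+y^2+z^2-yz\tr A-2$. Therefore
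\[
(z-\mu y)(z-\mu^{-1}y)=0 .
\]
After replacing $\mu$ by $\mu^{-1}$ if necessary, we have $z=\mu y$ identically. The relation $B^2=yB-1$ then gives
\begin{equation}\label{cubic}
\tr AB^3=\mathsf P(y),\qquad \mathsf P(y)=\mu y^3-(2\mu+\mu^{-1})y .
\end{equation}
Write $\mu^{-2}=e^{i\varphi}\ne1$. The critical values of $\mathsf P$ have the square $\frac4{27}e^{-i\varphi}(2+e^{i\varphi})^3$. The imaginary part of this number is $\frac8{27}\sin\varphi(\cos\varphi-1)$, and for $\varphi=\pi$ the number is negative. So the critical values lie outside $[-2,2]$. We write one of them as $2\cos\pi s_0$ with $\im s_0>0$. The number $\im s_0$ depends only on $k$.

We claim that the lower limit is at least $\frac{2\pi}3\im s_0$. Put
\[
\tau=-\frac13+\frac s{3N},\qquad\text{so that}\qquad\epsilon=\frac{2\pi\im s}{3N}.
\]
If the claim fails, there is $\varsigma\in(0,\im s_0)$ such that, along a subsequence on which $\mu$ is constant, $E_m$ is holomorphic for $\im s>\varsigma$. By Lemma \ref{apriori}, the imaginary parts of $E_m/N^2$ are uniformly bounded there. By Proposition \ref{key}(ii), $E_m/N^2\to1/4$ when $\im s$ is large. By the Borel-Carath\'eodory inequality and Vitali's theorem, this convergence is locally uniform on all of $\im s>\varsigma$.

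Consider the period $\omega=2\pi(3\tau+1)=2\pi s/N$ and the loop $u=\pi\tau+t\omega$, $0\le t\le1$. On a punctured torus, a primitive homology class contains exactly one free homotopy class of simple loops. So the monodromy of this loop has trace $\tr AB^3$. Its distance from $\cL$ is at least $\pi\im s/(3|s|)$, and \eqref{vbound} gives $v=O(N)$ on it. In the variable $t$, equation \eqref{lame} therefore tends to $\psi_{tt}=-\pi^2s^2\psi$. Thus $\tr AB^3\to2\cos\pi s$ locally uniformly.

By \eqref{cubic} and Montel's theorem, there is a holomorphic function $y$ on $\im s>\varsigma$ with
\begin{equation}\label{lift}
\mathsf P(y(s))=2\cos\pi s .
\end{equation}
For large $\im s$, the shift $s\mapsto s+2$ permutes the three roots of this cubic cyclically. By the identity theorem,
\[
\mathsf P(Y)-2\cos\pi s=\mu\prod_{j=0}^2\bigl(Y-y(s+2j)\bigr)\qquad(\im s>\varsigma).
\]
Hence some $y(s_0+2j)$ is a critical point of $\mathsf P$. Differentiating \eqref{lift} there gives $\sin\pi s_0=0$, which contradicts $\im s_0>0$.
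\end{proof}

\begin{thm}\label{sharp}
{\rm(i)} Let $\alpha$ be a simple root with $k_\alpha\notin\Z$. There is $c>0$ such that, for every sufficiently large $m$,
\[
\ell(\lambda)=m+1\quad\text{and}\quad e^{-C/\ell(\lambda)}\le r_\lambda\le e^{-c/\ell(\lambda)}
\]
for all $\lambda\in P_+$ on the hyperplane $(\lambda,\alpha^\vee)=m$, outside finitely many proper affine subspaces of it. In rank one there is no exception.

{\rm(ii)} If $k_\theta\notin\Z$ and $0<|p|<e^{-C/\ell(\lambda)}$, then $\phi_\lambda(\,\cdot\,;p)$ has no holomorphic extension to a connected open tube larger than the one in \eqref{domain}.
\end{thm}
\begin{proof}
(i) Let $E_m$ and $r_m$ refer to $A_1$ with coupling $k_\alpha$. By Proposition \ref{rankone}, there is $c>0$ with $r_m<r:=e^{-c/(m+1)}$ for all large $m$. Fix such an $m$. The sequence $|E_m^{(j)}|r^j$ is unbounded. So for some $J\ge1$, the number $|\alpha|^2|E_m^{(J)}|$ exceeds the right side of \eqref{coef} for $R$ at $j=J$.

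Let $(\lambda,\alpha^\vee)=m$ and $\Lambda_0=\lambda+\rho(k)$. By Lemma \ref{formal}, a scalar multiple of $\Delta\phi_\lambda$ has the form
\[
e^{\Lambda_0}\sum_{j\ge0}\ \sum_{\mu\in Q_+-j\theta}c_{\mu,j}\,p^je^{-\mu},\qquad c_{0,0}=1,\quad c_{0,j}=0\ \ (j\ge1).
\]
The eigenvalue equation for $\cH$ reads
\[
\bigl(|\mu|^2-2(\Lambda_0,\mu)\bigr)c_{\mu,j}-\sum_{l\ge1}E_\lambda^{(l)}c_{\mu,j-l}
=\sum_{[\alpha',j']>0}\ \sum_{l\ge1}k_{\alpha'}(k_{\alpha'}-1)|\alpha'|^2\,l\,c_{\mu-l\alpha',\,j-lj'} .
\]
This is a recursion on the total degree in $X_{a_0},\dots,X_{a_n}$. For $\mu=0$ it determines $E_\lambda^{(j)}$. For $\mu\ne0$ it determines $c_{\mu,j}$, provided the first factor is not zero. Only finitely many $\mu$ are needed to reach $E_\lambda^{(J)}$.

If $\mu=l\alpha\ne0$, the first factor is $|\alpha|^2l(l-m-k_\alpha)$, which is nonzero and independent of $\lambda$. Now let $|(\lambda,\mu)|\to\infty$ for each of the needed $\mu\notin\Z\alpha$. By induction, the corresponding $c_{\mu,j}$ tend to $0$, and the other unknowns tend to the solution of the rank one recursion. So $E_\lambda^{(J)}\to|\alpha|^2E_m^{(J)}$.

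Thus \eqref{coef} fails at $r$, and $r_\lambda\le r$, whenever these finitely many $|(\lambda,\mu)|$ are large enough. This condition excludes finitely many proper affine subspaces. So does the condition $\ell(\lambda)=m+1$. The lower bound is Theorem \ref{main}.

(ii) By Bochner's tube theorem, we may assume that the larger tube is convex. The facets of the base of the tube \eqref{domain} correspond to the long roots. So the larger tube contains a generic point of $(\alpha,x)=2\pi\tau$ for some long root $\alpha$. Near this point, $\Delta\phi_\lambda$ is a nonzero holomorphic eigenfunction of $\cH$. Its order $j$ along the hyperplane satisfies $j(j-1)=k_\theta(k_\theta-1)$. This forces $k_\theta\in\Z$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofsec}

We write $\ell=\ell(\lambda)$, $k=k^0+\zeta$ and $\Lambda_0=\lambda+\rho(k)$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $R$ and $k^0$.

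We will use the following consequence of Cauchy's inequality and the contraction principle.

\smallskip
$(*)$ \emph{Let $g$ be a holomorphic map from a ball of radius $r$ in $V_\C$ to $V_\C$, with $|g-\mathrm{id}|\le r/10$. Then each point within $r/4$ of the centre has exactly one preimage within $r/2$ of the centre. The preimage is holomorphic in the point and in any holomorphic parameters.}

\subsection{Reduction to the monodromy}
Fix a set $\Gamma\subset Q^\vee$ of $n|W|^2$ vectors, any $n$ of which are linearly independent, such that $(\rho-w\rho,\gamma)\neq0$ for $w\ne1$ and $\gamma\in\Gamma$. In particular $(\alpha,\gamma)\ne0$ for all roots $\alpha$. For a unit vector $b$, at most $n-1$ elements of $\Gamma$ satisfy $|(b,\gamma)|<c$. Hence for each $\lambda$ we can choose a basis $\gamma_1,\dots,\gamma_n\in\Gamma$ of $V$ with
\begin{equation}\label{gap}
|(w\lambda-w'\lambda,\gamma_j)|\ge c(\ell-1)\qquad(w\ne w').
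\end{equation}

Decrease $\zeta_0$ so that $(\rho(k)-w\rho(k),\gamma)\notin\Z$ whenever $0<|\zeta|\le\zeta_0$, $w\neq1$ and $\gamma\in\Gamma$. \emph{From now on we take $|\zeta|=\zeta_0$.} Put $t_j=e^{2\pi i(\Lambda_0,\gamma_j)}$. Since $(w\lambda,\gamma_j)\in\Z$, there are $b_1,b_2>0$, independent of $\lambda$ and $\zeta$, such that $4b_2<|t_j|$ and
\begin{equation}\label{nonres}
|e^{2\pi i(\Xi,\gamma_j)}-t_j|<b_2,\qquad|e^{2\pi i(w\Xi,\gamma_j)}-t_j|>3b_2\quad(w\ne1)
\end{equation}
whenever $|\Xi-\Lambda_0|<b_1$. Taking $w=s_\alpha$, we see that $|(\Xi,\alpha^\vee)|\ge c$ on this ball.

Let $0<\eta\le1$, $|p|<e^{-\eta}$ and $x_0=-i\eta\rho^\vee/h$. For $x\in x_0+V$, each $\im(\alpha,x)$ has modulus less than $\eta$ and is at distance at least $\eta/h$ from $\epsilon\Z$. For regular $\Lambda$, let $\cM_j(\Lambda,p)$ be the monodromy matrix of \eqref{KZ} along $x_0+t\gamma_j$, $0\le t\le2\pi$. It is holomorphic in $(\Lambda,p)$. At $p=0$, flatness allows us to move $x_0$ to $-i\infty\rho^\vee$. Therefore
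\begin{equation}\label{trig}
\det(t-\cM_j(\Lambda,0))=\prod_w\bigl(t-e^{2\pi i(w\Lambda,\gamma_j)}\bigr).
\end{equation}

Consider the system
\begin{equation}\label{quant}
\det\bigl(t_j-\cM_j(\Lambda(p),p)\bigr)=0\quad(1\le j\le n),\qquad\Lambda(0)=\Lambda_0 .
\end{equation}
By \eqref{nonres} and \eqref{trig}, its Jacobian at $(\Lambda_0,0)$ is invertible. So it has a unique formal solution.

Since $\Lambda_0$ is regular, there is a formal series $\Lambda(p)$ with $\Lambda(0)=\Lambda_0$ and $q(\Lambda(p))=E_{\lambda,q}(p)$ for all $q\in I$. The formal solution $U(f)=L_f(\Delta\phi_\lambda)$ of \eqref{KZ} is multiplied by $t_j$ along the $j$-th path. Hence this series $\Lambda(p)$ is the formal solution of \eqref{quant}.

It is now enough to find a holomorphic solution of \eqref{quant} on the required disc, bounded uniformly in $|\zeta|=\zeta_0$. Indeed, Cauchy's inequality then bounds the coefficients of $E_{\lambda,q}$ for $|\zeta|=\zeta_0$. By Lemma \ref{formal} and the maximum principle, the same bounds hold for $|\zeta|\le\zeta_0$. A bound for $E_\lambda(p)-E_\lambda(0)$ passes to $\zeta=0$ in the same way.

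\subsection{Proof of (i)}
Take $\eta=1$ and $|\Lambda-\Lambda_0|<b_1$. The matrices $S_j$ are uniformly bounded by \eqref{Sj}, and so are $S_\alpha$ and $Z_\alpha$. The diagonal matrix $y_{\gamma_j}$ has bounded imaginary part. By Duhamel's formula, $\cM_j(\Lambda,p)$ is uniformly bounded and equals $\cM_j(\Lambda,0)+O(p)$.

By \eqref{nonres}, \eqref{trig} and Rouch\'e's theorem, for $|p|<c$ this matrix has exactly one eigenvalue within $2b_2$ of $t_j$, and that eigenvalue is $e^{2\pi i(\Lambda,\gamma_j)}+O(p)$. We write these $n$ eigenvalues as $e^{2\pi i(\Theta,\gamma_j)}$, where $\Theta=\Lambda+O(p)$ is holomorphic in $(\Lambda,p)$. By $(*)$, the equation $\Theta=\Lambda_0$ has a holomorphic solution $\Lambda(p)$ on a disc $|p|<r_0$ independent of $\lambda$ and $\zeta$. It solves \eqref{quant}, and (i) follows.

\subsection{An adiabatic estimate}
The following lemma uses the classical method of repeated diagonalization. Its point is that the derivatives are controlled only in $L^1$.

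\begin{lemma}\label{adia}
Let $\mathsf D=\diag(\mathsf D_w)$ satisfy $|\mathsf D_w-\mathsf D_{w'}|\ge c\ell$ for $w\ne w'$. Let $A(t)$ be a smooth $2\pi$-periodic matrix with
\[
\|A\|\le C\delta\ell,\qquad\int_0^{2\pi}\bigl(\|A''\|+\|A\|\,\|A'\|\bigr)dt\le C\delta^2\ell^2,
\]
where $\delta$ is sufficiently small. Let $\pi_w(t)$ be the eigenvalue of $\mathsf D+A(t)$ near $\mathsf D_w$. Suppose that there are constants $\mathsf b_w$ with $|\im\mathsf b_w|\le C$ and
\[
\Bigl|\int_0^t(\pi_w-\mathsf b_w)\,dt\Bigr|\le C\delta\qquad(0\le t\le2\pi).
\]
Then the monodromy of $U'=iU(\mathsf D+A)$ is conjugate to $\diag(e^{2\pi i\mathsf b_w})+O(\delta)$.
\end{lemma}
\begin{proof}
Periodicity and integration by parts give $\|A'\|\le C\delta^2\ell^2$ and $\int\|A'\|^2\le C\delta^3\ell^3$. Write $Y^{-1}(\mathsf D+A)Y=\Pi=\diag(\pi_w)$, where $Y$ has diagonal entries $1$. On $\|A\|<c\ell$, both $Y$ and $(\Pi-\mathsf D)/\ell$ are bounded holomorphic functions of $A$. Hence
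\begin{gather*}
\|Y-1\|\le C\|A\|/\ell,\qquad\|Y'\|\le C\|A'\|/\ell,\qquad\|\Pi'\|\le C\|A'\|,\\
\|Y''\|\le C\bigl(\|A''\|/\ell+\|A'\|^2/\ell^2\bigr).
\end{gather*}
Put $N=Y^{-1}Y'$. Since $Y'$ has zero diagonal, the diagonal part $N_0$ of $N$ is $O(\|A\|\|A'\|/\ell^2)$. Let $K$ have zero diagonal and the other entries $iN_{ww'}/(\pi_w-\pi_{w'})$. Then $K=O(\|A'\|/\ell^2)=O(\delta^2)$, and $U_1=UY(1+K)$ satisfies
\[
U_1'=U_1(i\Pi+N_1),\qquad N_1=(1+K)^{-1}(N_0+NK+K').
\]
We have
\[
\int_0^{2\pi}\|N_1\|\le C\int_0^{2\pi}\Bigl(\frac{\|A\|\|A'\|+\|A''\|}{\ell^2}+\frac{\|A'\|^2}{\ell^3}\Bigr)\le C\delta^2 .
\]
By hypothesis, the matrices $\exp(i\int_s^t\Pi)$ are bounded for $s,t\in[0,2\pi]$. Since $Y(1+K)$ is periodic, Duhamel's formula gives the result.
\end{proof}

\subsection{The eigenvalues of the connection matrices}
Let $\delta>0$ be a small constant, to be fixed at the end. None of the constants $c,C$ below depends on it. Assume that $\ell\ge1/\delta$ and take $\eta=1/(\delta\ell)$. Let $\Lambda$ range over the ball $\mathcal O=\{|\Lambda-\lambda|<c_1\ell\}$, with $c_1$ so small that \eqref{gap} gives
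\[
|(w\Lambda-w'\Lambda,\gamma_j)|\ge c\ell\quad(w\neq w'),\qquad|(\Lambda,\alpha^\vee)|\ge c\ell .
\]
By \eqref{Sj} we then have
\begin{equation}\label{SZ}
S_\alpha=s_\alpha+O(1/\ell),\qquad Z_\alpha=O(1/\ell),\qquad Z_\alpha^{|W|}=0 .
\end{equation}

Let $0<|p|<e^{-\eta}$. We use the notation of Lemma \ref{special}. Thus $\omega$ is a shortest period, $\kappa=2\pi/\omega$, and $\Phi^\infty=\sum f_j^\infty Z^j$ is an approximation to $\Phi$ away from the poles. For $x\in x_0+V$ put
\[
d=\min_\alpha\operatorname{dist}((\alpha,x),\cL),\qquad\sigma=|\kappa|+1/d,\qquad\nu=\sigma e^{-|\kappa|d}.
\]
Both $\sigma$ and $\nu$ decrease with $d$, so the bounds of Lemma \ref{special} hold with these values at every $u=(\alpha,x)$. Moreover
\begin{equation}\label{weights}
1\le\sigma\le C/\eta,\qquad\nu\sigma^l\le Cd^{-l-1}\ \ (l\le2),\qquad\int_0^{2\pi}d(x_0+t\gamma_j)^{-3}dt\le C\eta^{-2}.
\end{equation}
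The first bound holds because $d\ge\eta/h$ and $\eta\le|\omega|\le2\pi$. For the last one, note that a horizontal row of $\cL$ at distance $b$ from the path of $(\alpha,x)$ contributes at most $C\int_\R(t^2+b^2)^{-3/2}dt=2Cb^{-2}$. The rows are $\epsilon\ge\eta$ apart and $b\geq\eta/h$, so the sum is $O(\eta^{-2})$.

Put $\mathsf D=y_{\gamma_j}$ and $A=\cA_{\gamma_j}-\mathsf D$. Along the $j$-th path, Lemma \ref{special} and \eqref{SZ} give
\[
\|A\|\le C\sigma,\qquad\|A'\|\le C(\eta^{-1}+\nu\sigma),\qquad\|A''\|\le C(\eta^{-2}+\nu\sigma^2).
\]
By \eqref{weights}, the hypotheses on $A$ in Lemma \ref{adia} are satisfied. It remains to control the eigenvalue $\pi_{j,w}(x)$ of $\cA_{\gamma_j}(x)$ near $(w\Lambda,\gamma_j)$.

Let $\cA^\infty_\xi(x)$ be the matrix \eqref{conn} with $\Phi^\infty$ in place of $\Phi$. It can jump by as much as $1/\eta$ along the path. The next lemma shows that its spectrum does not move at all.

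\begin{lemma}\label{iso}
There is $\Lambda'=\Lambda+O(\delta\ell)$, independent of $x$, such that the eigenvalues of $\cA^\infty_\xi(x)$ are the numbers $(w\Lambda',\xi)$, $w\in W$. If $\kappa=1$, then $\Lambda'=\Lambda$.
\end{lemma}
\begin{proof}
For Laurent series $G_\alpha(Z)=-1/Z+O(1)$ $(\alpha>0)$, put $G_{-\alpha}(Z)=-G_\alpha(-Z)$ and
\[
\cA_\xi[G_\alpha]=y_\xi+\sum_{\alpha>0}k_\alpha(\alpha,\xi)\Bigl(G_\alpha(Z)+\frac1{e^Z-1}\Bigr)\Big|_{Z=Z_\alpha}S_\alpha .
\]
For $b\in V_\C$ and $w\in W$ we claim that
\begin{equation}\label{conj}
e^{z_b}\cA_\xi[G_\alpha]e^{-z_b}=\cA_\xi[e^{(\alpha,b)Z}G_\alpha],\qquad S_w\cA_\xi[G_\alpha]S_w^{-1}=\cA_{w\xi}[G_{w^{-1}\alpha}].
\end{equation}
For $G_\alpha=F((\alpha,x),Z)$ and $b\in Q^\vee$, this is Lemma \ref{flat} combined with \eqref{quasi}. Any other family changes $\cA_\xi$ by a sum $\sum k_\alpha(\alpha,\xi)g_\alpha(Z_\alpha)S_\alpha$ with power series $g_\alpha$. Such a sum transforms in the stated way, because $S_wz_bS_w^{-1}=z_{wb}$. Finally, the first identity is polynomial in $b$, so it extends from $Q^\vee$ to $V_\C$.

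Let $G(Z)=-\kappa/(e^{\kappa Z}-1)$, and let $\cB_\xi$ be the matrix obtained by taking $G_\alpha=G$ for all $\alpha>0$. We show that the $\cB_\xi$ commute. Fix $\tilde\tau$ and a generic $\tilde x$, and regard $\kappa$ as a variable. The commutators of the matrices $\cA_\xi[\kappa F_{\tilde\tau}((\alpha,\tilde x),\kappa Z)]$ are polynomials in $\kappa$. By \eqref{modular}, \eqref{conj} and Lemma \ref{flat}, they vanish at $\kappa=n_3-n_1\tilde\tau$ for all coprime $n_1,n_3$. So they vanish identically. Letting $\tilde\tau\to i\infty$ and then $\tilde x\to-i\infty\rho^\vee$, we obtain $[\cB_\xi,\cB_{\xi'}]=0$.

Since $\cB_{\gamma_j}=y_{\gamma_j}+O(\delta\ell)$, the joint eigenvalues of the $\cB_\xi$ are points $\Lambda'_w=w\Lambda+O(\delta\ell)$. Let $\alpha$ be simple. From \eqref{conj} and $G(Z)+G(-Z)=\kappa$ we get
\[
S_\alpha\cB_\xi S_\alpha=\cB_{s_\alpha\xi}+\kappa k_\alpha(\alpha,\xi)S_\alpha .
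\]
Hence the usual intertwiner $\mathcal I=S_\alpha\cB_{\alpha^\vee}-\kappa k_\alpha$ satisfies
\[
\mathcal I\cB_\xi=\cB_{s_\alpha\xi}\mathcal I,\qquad\mathcal I^2=\kappa^2k_\alpha^2-\cB_{\alpha^\vee}^2 .
\]
It is invertible for small $\delta$. So the set of the $\Lambda'_w$ is $W$-invariant, which means that $\Lambda'_w=w\Lambda'$ with $\Lambda'=\Lambda'_1$. If $\kappa=1$, then $\cB_\xi=y_\xi$ and $\Lambda'=\Lambda$.

Now write $x=\omega x_1+\omega'x_2$ with $x_1,x_2\in V$. For small $t>0$, the point $x_2-t\rho^\vee$ lies in an open alcove. This alcove has the form $\gamma-w\mathfrak a$, where $\mathfrak a$ is the fundamental alcove, $\gamma\in Q^\vee$ and $w\in W$. So for $\alpha>0$, the integer $\lceil(\alpha,x_2)\rceil$ equals $(\alpha,\gamma)$ if $w^{-1}\alpha>0$, and $(\alpha,\gamma)+1$ otherwise. Since $-G(-Z)=e^{\kappa Z}G(Z)$, formulas \eqref{Phiinf} and \eqref{conj} give
\[
\cA^\infty_\xi(x)=e^{z_b}S_w\,\cB_{w^{-1}\xi}\,S_w^{-1}e^{-z_b},\qquad b=n_1x/\omega+\kappa\gamma .
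\]
The lemma follows.
\end{proof}

\begin{lemma}\label{phase}
On $x_0+V$ we have $\pi_{j,w}=(w\Lambda',\gamma_j)+O(\nu\sigma/\ell)$. For $0\le t\le2\pi$,
\[
\int_0^t\bigl(\pi_{j,w}(x_0+s\gamma_j)-(w\Lambda',\gamma_j)\bigr)ds=O(\delta).
\]
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_j$ and $\Lambda_\alpha=(w\Lambda,\alpha^\vee)$. For any expression in the $f_l((\alpha,x))$, let $\langle\,\cdot\,\rangle$ denote its value minus the value obtained with the $f_l^\infty$. By Lemma \ref{iso}, we have to estimate $\langle\pi_{j,w}\rangle$.

Second order perturbation theory gives
\[
\pi_{j,w}=\mathsf D_w+A_{ww}+\sum_{w'\ne w}\frac{A_{ww'}A_{w'w}}{\mathsf D_w-\mathsf D_{w'}}+R_3(A).
\]
By Cauchy's inequality, the differential of $R_3$ is $O(\|A\|^2/\ell^2)$. Lemma \ref{special}(i) gives $\langle A\rangle=O(\nu)$, and so $\langle R_3\rangle=O(\nu\sigma^2/\ell^2)$.

By \eqref{SZ}, we have $A=\sum k_\alpha(\alpha,\gamma)f_0s_\alpha+A_1$, where $A_1=O(\sigma^2/\ell)$ and $\langle A_1\rangle=O(\nu\sigma/\ell)$. Also $\mathsf D_w-\mathsf D_{s_\alpha w}=\Lambda_\alpha(\alpha,\gamma)$. So the sum over $w'$ contributes
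\[
\sum_{\alpha>0}\frac{k_\alpha^2(\alpha,\gamma)}{\Lambda_\alpha}\langle f_0^2\rangle+O(\nu\sigma^2/\ell^2).
\]

To evaluate $A_{ww}$, differentiate \eqref{conj} in $b$, with $G_\alpha=-1/(e^Z-1)$. This gives
\[
[z_b,y_\xi]=-\sum_{\alpha>0}k_\alpha(\alpha,\xi)(\alpha,b)s_\alpha+O(1/\ell).
\]
Take $b=\xi=\alpha^\vee$ and read off the entry $(w,s_\alpha w)$. We find
\[
(Z_\alpha S_\alpha)_{ww}=(Z_\alpha)_{w,s_\alpha w}+O(\ell^{-2})=2k_\alpha/\Lambda_\alpha+O(\ell^{-2}).
\]
Since $(S_\alpha)_{ww}=O(1/\ell)$ and $\langle f_0\rangle=O(\nu)$, we arrive at
\[
\langle\pi_{j,w}\rangle=\sum_{\alpha>0}\frac{k_\alpha^2(\alpha,\gamma)}{\Lambda_\alpha}\langle f_0^2+f_0+2f_1\rangle+O\Bigl(\frac\nu\ell+\frac{\nu\sigma^2}{\ell^2}\Bigr).
\]

The first assertion now follows from Lemma \ref{special}(i). By \eqref{weights}, the error term has integral $O(\delta)$. By Lemma \ref{special}(iii), each bracket in the main term equals $if_0'((\alpha,x))+O(1/\eta)$. As $|f_0|\le C/\eta$ on the path, the main term has integral $O(1/(\eta\ell))=O(\delta)$.
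\end{proof}

\subsection{Proof of (ii)}
The point $\Lambda'$ depends on the choice of $\omega$ and need not be holomorphic in $p$. We therefore define $\Xi(\Lambda,p)\in V_\C$ by
\[
(\Xi,\gamma_j)=\frac1{2\pi}\int_0^{2\pi}\pi_{j,1}(x_0+t\gamma_j)\,dt\qquad(1\le j\le n).
\]
It is holomorphic for $\Lambda\in\mathcal O$ and $|p|<e^{-\eta}$. Lemmas \ref{iso} and \ref{phase} give
\[
\Xi=\Lambda'+O(\delta)=\Lambda+O(\delta\ell).
\]
For small $p$ we may take $\kappa=1$. Hence $\Xi(\Lambda,0)=\Lambda+O(\delta)$.

If $\delta$ is small, $(*)$ provides a holomorphic inverse $\Lambda(\Xi,p)\in\mathcal O$ for $|\Xi-\Lambda_0|<b_1$. On this ball $\im\Xi$ is bounded. So Lemma \ref{adia} applies with $\mathsf b_w=(w\Xi,\gamma_j)$; its hypotheses extend to $p=0$ by continuity. Thus $\cM_j(\Lambda(\Xi,p),p)$ is conjugate to $\diag(e^{2\pi i(w\Xi,\gamma_j)})+O(\delta)$.

By \eqref{nonres}, this matrix has exactly one eigenvalue within $2b_2$ of $t_j$. We write these eigenvalues as $e^{2\pi i(\Theta,\gamma_j)}$, where $\Theta=\Xi+O(\delta)$ is holomorphic in $(\Xi,p)$. We now fix $\delta$ small enough for all the preceding steps and for $(*)$ to apply to $\Theta$. Then $\Theta=\Lambda_0$ has a unique solution $\Xi(p)$ within $b_1/2$ of $\Lambda_0$, and it is holomorphic for $|p|<e^{-\eta}$.

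By \eqref{trig} and uniqueness, $\Xi(0)=\Xi(\Lambda_0,0)$. So $\Lambda(p)=\Lambda(\Xi(p),p)$ is a solution of \eqref{quant} with values in $\mathcal O$. This proves the convergence, with $C_0=1/\delta$.

It remains to bound the energy. The proportion of points of $x_0+T$ with $d<b$ is $O(b^2/\eta)$. Indeed, for each $\alpha$ at most $Cb/\eta$ rows of $\cL$ come within distance $b$ of the values of $(\alpha,x)$, and each row excludes a proportion $O(b)$. Hence there is a point $x$ with $d^{-2}\le C/\eta$. At this point $v((\alpha,x))=O(\ell)$, by \eqref{vbound}.

The commuting matrices $\cA_\xi(x)$ have a joint left eigenvector within $O(\delta)$ of the coordinate covector of $w=1$. This covector does not vanish on $1=(1,\dots,1)$. By Lemma \ref{phase}, its joint eigenvalue is $\Lambda'+O(1)=\Lambda_0+O(1)$. Applying it to \eqref{energy}, we obtain
\[
E_\lambda(p)=(\Lambda_0,\Lambda_0)+O(|\lambda|)=E_\lambda(0)+O(|\lambda|).
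\]
This completes the proof of Proposition \ref{key}.

\appendix
\section{Special functions}

For small $Z$ put
\begin{equation}\label{Phi}
\Phi(u,Z)=\sum_{m\ge0}\frac{p^me^{-iu}}{1-p^me^{-iu}}e^{mZ}-\sum_{m\ge1}\frac{p^me^{iu}}{1-p^me^{iu}}e^{-mZ}=\sum_{j\ge0}f_j(u)Z^j .
\end{equation}
Then $v=-if_0'$. The function $F=F_\tau=\Phi-1/(e^Z-1)$ is a form of the Kronecker function. It has simple poles on $\cL$, with residue $-i$ at $u=0$. Shifting the summation index gives
\begin{equation}\label{quasi}
\begin{gathered}
F(u+2\pi,Z)=F(u,Z),\qquad F(u+2\pi\tau,Z)=e^ZF(u,Z),\\
F(-u,-Z)=-F(u,Z).
\end{gathered}
\end{equation}

Let $\omega=2\pi(n_1\tau+n_2)$ and $\omega'=2\pi(n_3\tau+n_4)$ be a basis of $\cL$ with $n_2n_3-n_1n_4=1$. Put $\tilde\tau=\omega'/\omega$ and $\kappa=2\pi/\omega=n_3-n_1\tilde\tau$. Then
\begin{equation}\label{modular}
F_\tau(u,Z)=e^{n_1uZ/\omega}\,\kappa F_{\tilde\tau}(\kappa u,\kappa Z).
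\end{equation}
Indeed, both sides have the multipliers $e^{n_1Z}$ and $e^{n_3Z}$ along $\omega$ and $\omega'$, and they have the same poles and residues. For small $Z\ne0$, an entire function with these multipliers vanishes, as its Fourier expansion shows.

Now let $\omega$ be a shortest nonzero period. Then $|\kappa|\ge1$ and $\im\tilde\tau\ge\sqrt3/2$. Also $|n_1/\omega|\le1/\epsilon$, because $\im\omega=n_1\epsilon$. For $u=u_1\omega+u_2\omega'$ with $u_1,u_2\in\R$, put $\beta=n_1u/\omega+\kappa\lceil u_2\rceil$ and
\begin{equation}\label{Phiinf}
\Phi^\infty(u,Z)=\frac1{e^Z-1}-\frac{\kappa e^{\beta Z}}{e^{\kappa Z}-1}=\sum_{j\ge0}f_j^\infty(u)Z^j .
\end{equation}

\begin{lemma}\label{special}
Let $|\im u|\le\epsilon$. Put $d=\operatorname{dist}(u,\cL)$, $\sigma=|\kappa|+1/d$ and $\nu=\sigma e^{-|\kappa|d}$. The following hold with constants depending only on $j$.

{\rm(i)} $|f_j|+|f_j^\infty|\le C\sigma^{j+1}$ and $|f_j-f_j^\infty|\le C\nu\sigma^j$.

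{\rm(ii)} $|f_j'|\le C\sigma^j(\epsilon^{-1}+\nu\sigma)$ and $|f_j''|\le C\sigma^j(\epsilon^{-2}+\nu\sigma^2)$.

{\rm(iii)} $(f_0^2+f_0+2f_1)-((f^\infty_0)^2+f^\infty_0+2f^\infty_1)=if_0'+O(1/\epsilon)$.

\noindent Moreover, for all $u\in\C\setminus\cL$,
\begin{equation}\label{vbound}
|v(u)|\le C(\epsilon^{-1}+d^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
We have $n_1u/\omega+\kappa u_2=n_1u_1+n_3u_2=\im u/\epsilon$. Hence $|\beta|\le2|\kappa|$ and $|f_j^\infty|\le C|\kappa|^{j+1}$. Put $\tilde u=\kappa u-2\pi\tilde\tau\lceil u_2\rceil$. By \eqref{quasi} and \eqref{modular},
\[
\Phi=\Phi^\infty+e^{\beta Z}\Psi,\qquad\Psi=\kappa\Phi_{\tilde\tau}(\tilde u,\kappa Z).
\]
In the derivatives below, the integer $\lceil u_2\rceil$ is held fixed.

Let $\tilde p=e^{2\pi i\tilde\tau}$, so that $|\tilde p|\le e^{-\pi\sqrt3}$. The numbers $X=e^{-i\tilde u}$ and $X'=\tilde pe^{i\tilde u}$ have modulus at most $1$. The point $\tilde u$ is at distance $|\kappa|d$ from the lattice $\kappa\cL$. It follows that
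\[
|X|,\ |X'|\le Ce^{-|\kappa|d},\qquad|1-X|^{-1},\ |1-X'|^{-1}\le C\bigl(1+1/(|\kappa|d)\bigr).
\]
The terms of $\Phi_{\tilde\tau}$ are built from $\tilde p^mX$ and $\tilde p^mX'$ with $m\ge0$. So for $l\le2$, the coefficient of $Z^j$ in $\partial_u^l\Psi$ is $O(|\kappa|^j\nu\sigma^l)$. This proves (i).

Next, with $\beta'=n_1/\omega=O(1/\epsilon)$, we have
\begin{gather*}
\partial_u\Phi=\beta'ZF+e^{\beta Z}\partial_u\Psi,\\
\partial_u^2\Phi=\beta'^2Z^2F+2\beta'Ze^{\beta Z}\partial_u\Psi+e^{\beta Z}\partial_u^2\Psi .
\end{gather*}
The coefficient of $Z^j$ in $ZF$ is $O(\sigma^j)$ by (i), and $\nu/\epsilon\le\epsilon^{-2}+\nu\sigma^2$. This proves (ii). Since $v=-if_0'$ is elliptic and $\nu\sigma\le Cd^{-2}$, we also get \eqref{vbound}.

Let $g$ be the left side of (iii). Expanding \eqref{Phiinf}, we find that its second bracket is the constant $(\kappa^2-1)/12$. Under $u\mapsto u+2\pi\tau$ we have $f_0\mapsto f_0-1$ and $f_1\mapsto f_1+f_0$. So $g$ is elliptic. Its only pole modulo $\cL$ is at $0$, with leading term $-u^{-2}$. Hence $g+v$ is a constant.

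By (i) and \eqref{vbound}, this constant is $O(\epsilon^{-1}+d^{-2})$ at every point of the strip $|\im u|\le\epsilon$. The strip contains a fundamental domain, whose area is $2\pi\epsilon$. So it contains a point with $d^2\ge2\epsilon$. This proves (iii).
\end{proof}

\end{document}
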